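\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Ground states, tropical reflection positivity,\\ and the rank of connection matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the graph parameters that are ground state energies of spin
models with finitely many states and no external field. The conditions are
additivity, homogeneity, reflection positivity and exponential connection rank,
all understood over the max-plus semiring. The growth rate of the rank is the
least number of states, and if no finite number suffices, then the rank grows at
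least factorially. With an external field, no characterization of this kind
exists: there is an uncomputable parameter of exponential rank that agrees with
a finite spin model on every finite set of graphs. The characterization is
restored if the strength of the field may vary from node to node.
\end{abstract}

\section{Introduction}

In many optimization problems on graphs, each node is to be given one of
finitely many states. Every node and every edge then earns a reward depending on
the states involved, and the total reward is to be maximized. The maximum cut
and the independence number are optimal values of this kind. In computer science
these problems are called valued constraint satisfaction problems over a finite
domain.

In statistical physics, the same optimum is, up to sign, the ground state energy
of a spin model, and the node rewards form the external field. It is what
becomes of the logarithm of the partition function at temperature zero, when
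sums turn into maxima and products into sums. For this reason it is also called
a {\it tropical partition function}.

How can we tell from the values of a graph parameter whether it is a tropical
partition function? For ordinary partition functions such questions are answered
by {\it connection matrices}, which record the values of the parameter on graphs
glued together from two pieces. Freedman, Lov\'asz and Schrijver \cite{FLS}
showed that real spin models are characterized by the semidefiniteness and
exponentially bounded rank of these matrices. Szegedy \cite{Sz} treated edge
coloring models, and Schrijver \cite{Sch} treated complex spin models. Recently
Whistler \cite{Wh} proved that, for gluing along edges, exponential rank by
itself forces a finite model with even and odd states.

Labai and Makowsky \cite{LM} introduced connection matrices over the max-plus
semiring, and observed that they have finite rank for tropical partition
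functions. They also showed that any finite number of rank conditions leave room
for continuum many parameters. To our knowledge, no condition on these matrices
has been shown to imply the existence of a finite model. The method used over
fields, which diagonalizes a quotient algebra, is not available without
subtraction.

For a model without field, three properties besides additivity are easy to see:

\smallskip
(a) Gluing a graph to its mirror image doubles its value.

\smallskip
(b) If a graph is cut in two, then its value is at most the average of the
values of the two graphs obtained by reflecting the halves.

\smallskip
(c) Two pieces that share $k$ nodes interact through a table whose size is
exponential in $k$.

\smallskip
Our first result is that these properties characterize such models. In place of
(c), it is enough to know that the table has fewer than $(k/2)!$ entries for one
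even $k$. Our second result is that the analogous statement for models with a
field is false, and remains false whatever inequalities are put in place of (a)
and (b). This has no counterpart over the reals, where the theorem of
\cite{FLS} includes node weights. The first proof uses exposed points of convex
sets. The second uses families of tori whose shape can be certified across any
separation with a bounded average number of bits per node.

\section{Tropical partition functions and connection matrices}

\subsection{Weighted graphs}

Let $\TT=\R\cup\{-\infty\}$ and $\N=\{0,1,2,\dots\}$, and put
$0\cdot(-\infty)=0$. Our {\it graphs} are finite and loopless, and may have
parallel edges. We write $K_0$ for the empty graph and $F\cup G$ for the
disjoint union. A {\it parameter} is an isomorphism invariant function from
graphs to $\TT$.

A {\it weighted graph} $H$ consists of a finite nonempty set $V(H)$ of
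{\it states}, a function $\alpha:V(H)\to\TT$, and a symmetric function
$\beta:V(H)^2\to\TT$. Its tropical partition function is
\[
f_H(G)=\max_{\phi:V(G)\to V(H)}\Bigl(\sum_{v\in V(G)}\alpha(\phi(v))
+\sum_{uv\in E(G)}\beta(\phi(u),\phi(v))\Bigr).
\]
We say that $H$ has {\it no field} if $\alpha=0$.

To describe a field of varying strength, we use {\it marked graphs}. These are
graphs in which every node $v$ carries some number $x_v\in\N$ of marks. For a
marked graph $G$, define $g_H(G)$ by the same formula, with
$x_v\alpha(\phi(v))$ in place of $\alpha(\phi(v))$. So $f_H$ is the restriction
of $g_H$ to graphs with one mark at every node.

\subsection{Connection matrices}

In a {\it $k$-labeled graph}, $k$ distinct nodes carry the labels $1,\dots,k$.
If $F$ and $G$ are $k$-labeled, then $FG$ is obtained from $F\cup G$ by merging
equally labeled nodes. All edges are kept, and so are all marks if the graphs
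are marked. As in \cite{FLS,LM}, the {\it connection matrix} $M(f,k)$ has a row
and a column for each $k$-labeled graph, and its entries are $f(FG)$.

The {\it rank} of a matrix $M$ over $\TT$ is the least $r$ for which there is a
representation
\begin{equation}\label{FACTOR}
M_{ij}=\max_{1\le s\le r}\,(L_s(i)+R_s(j)),\qquad L_s(i),R_s(j)\in\TT .
\end{equation}
This is the factor rank, or Barvinok rank, of \cite{DSS}. The rank of $M(f,k)$,
which may be infinite, is denoted by $r_f(k)$.

We call a parameter $f$
\begin{itemize}
\item {\it additive}, if $f(K_0)=0$ and $f(F\cup G)=f(F)+f(G)$ for all $F,G$;
\item {\it homogeneous}, if $f(K_1)=0$ and $f(GG)=2f(G)$ for every labeled
graph $G$;
\item {\it reflection positive}, if $2f(FG)\le f(FF)+f(GG)$ for every $k$ and
all $k$-labeled graphs $F,G$.
\end{itemize}
The last inequalities are those that define the tropicalization of the positive
semidefinite cone \cite{Yu}. All these definitions apply equally to parameters
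of marked graphs, with $K_1$ denoting a node without marks.

\begin{prop}\label{EASY}
For every weighted graph $H$, the parameters $f_H$ and $g_H$ are additive and
reflection positive, and their $k$-th connection matrices have rank at most
$|V(H)|^k$. Moreover, $g_H$ is homogeneous, and so is $f_H$ if $H$ has no field.
\end{prop}

\begin{proof}
For a map $\phi$ from the labels to $V(H)$, let $g_\phi(G)$ be the maximum in
the definition of $g_H(G)$, taken over the extensions of $\phi$ only. Then
\[
g_H(FG)=\max_\phi\,(g_\phi(F)+g_\phi(G)).
\]
Similarly $f_H(FG)=\max_\phi\,(\sum_i\alpha(\phi(i))+f_\phi(F)+f_\phi(G))$,
where $f_\phi$ omits the weights of the labeled nodes. The assertions can be
read off from these formulas. For reflection positivity, evaluate $FF$ and $GG$
at a map $\phi$ that is optimal for $FG$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{MAIN}
Let $f$ be an additive, homogeneous and reflection positive graph parameter. The
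following are equivalent:
\begin{itemize}
\item[\rm(i)] $f=f_H$ for a weighted graph $H$ with no field;
\item[\rm(ii)] there is a $q$ such that $r_f(k)\le q^k$ for all $k$;
\item[\rm(iii)] $r_f(2n)<n!$ for some $n$.
\end{itemize}
If they hold, then the least possible number $d$ of states satisfies
$d^{\,k-d}\le r_f(k)\le d^{\,k}$ for all $k\ge d$.
\end{theorem}

We prove this in the following form, which also covers a field.

\begin{theorem}\label{MARKED}
Let $g$ be an additive, homogeneous and reflection positive parameter of marked
graphs, and suppose that $r_g(2n)<n!$ for some $n$. Then $g=g_H$ for a weighted
graph $H$ whose number $d$ of states satisfies $r_g(k)\ge d^{\,k-d}$ for all
$k\ge d$.
\end{theorem}

To deduce Theorem \ref{MAIN}, note that (i)$\Rightarrow$(ii) by Proposition
\ref{EASY}, and that (ii)$\Rightarrow$(iii) is clear. Given (iii), extend $f$ to
marked graphs by ignoring the marks. This only repeats rows and columns of the
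connection matrices. Apply Theorem \ref{MARKED}, and evaluate on graphs without
marks. The resulting $d$ is least possible, since a model with $d'$ states gives
$d^{\,k-d}\le (d')^k$ for all $k\ge d$.

Theorem \ref{MARKED} shows that a graph parameter is a tropical partition
function if and only if it extends, from graphs with one mark at every node, to
a parameter satisfying its hypotheses. It would be more satisfactory to have
conditions on the original parameter. The next theorem rules out every
combination of exponential rank with necessary conditions that involve finitely
many values at a time.

\begin{theorem}\label{FIELD}
There is a constant $q$, and there are continuum many additive integer valued
graph parameters $f$, with the following properties:
\begin{itemize}
\item[\rm(i)] on every finite set of graphs, $f$ agrees with $f_H$ for some
weighted graph $H$;
\item[\rm(ii)] $r_f(k)\le q^k$ for all $k$;
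\item[\rm(iii)] there is no weighted graph $H$ with $f=f_H$, even on the simple
graphs of maximum degree $5$.
\end{itemize}
\end{theorem}

By (i), these parameters are in particular reflection positive.

\section{Examples}

\begin{example}[Cuts and independent sets]
The maximum cut is given by two states and no field, with $\beta=1$ on unequal
states and $\beta=0$ on equal ones. The independence number is given by the
states $0$ and $1$, with $\alpha(s)=s$, $\beta(1,1)=-\infty$, and $\beta=0$
otherwise. It is not homogeneous. Its extension to marked graphs, the maximum
weight of an independent set, is homogeneous.
\end{example}

\begin{example}[Parity]
Homogeneity cannot be dropped from Theorem \ref{MAIN}. Let $f(G)=0$ if all
degrees of $G$ are even, and $f(G)=-\infty$ otherwise. This parameter is
additive and reflection positive. Recording the parities of the degrees of the
labeled nodes on one side shows that $r_f(k)\le2^k$. But $f$ is finite on a
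triangle and not on its subgraph $K_2$, which cannot happen for any $f_H$.
\end{example}

\begin{example}[Triangle-free graphs]
Finite rank is not enough either. Let $f(G)=0$ if $G$ has no triangle, and
$f(G)=-\infty$ otherwise. This parameter is additive, homogeneous and reflection
positive. The graph $FG$ is triangle-free if and only if there is a simple graph
$T$ on the labels, containing every labeled pair adjacent in $F$ or in $G$, such
that $FT$ and $TG$ are triangle-free. So $r_f(k)\le 2^{\binom k2}$.

If $f=f_H$, then $\beta(s,s)=-\infty$ for every state $s$ with $\alpha(s)$
finite, and so every triangle-free graph would be $|V(H)|$-colorable. This is
false, and Theorem \ref{MAIN} gives $r_f(2n)\ge n!$ for all $n$.
\end{example}

\begin{example}[Infinitely many states]
Let $\Omega$ be any nonempty set, let $\beta:\Omega^2\to\TT$ be symmetric and
bounded from above, and put
\[
f(G)=\sup_{\phi:V(G)\to\Omega}\ \sum_{uv\in E(G)}\beta(\phi(u),\phi(v)).
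\]
The ground state energies of vector spin models and the semidefinite relaxation
of the maximum cut have this form. As in Proposition \ref{EASY}, $f$ is
additive, homogeneous and reflection positive. So Theorem \ref{MAIN} is a
dichotomy for all these problems: either the optimum is that of a finite domain
problem, or $r_f(2n)\ge n!$ for every $n$.
\end{example}

\section{Proof of Theorem \ref{MARKED}}

\subsection{Linear minorants}

Write $r(k)=r_g(k)$. Isolated nodes without marks do not affect $g$. Hence
$r(k)\le r(k+1)$, and in particular $r(1)$ and $r(2)$ are finite. Reflection
positivity and homogeneity give
\begin{equation}\label{SUB}
g(FG)\le g(F)+g(G).
\end{equation}

For a finite set $V$, let $I(V)$ be the set of its subsets of size $1$ or $2$. A
marked graph on $V$ is a vector $x\in\N^{I(V)}$, listing the numbers of marks
and edges. If all nodes are labeled, then gluing is addition of vectors. So
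$g(x+y)\le g(x)+g(y)$ and $g(2x)=2g(x)$. It follows that $g(tx)=tg(x)$ for every
positive integer $t$. Indeed, $\le$ is clear, and if $g(x)$ is finite and
$2^j\ge t$, then $2^jg(x)\le g(tx)+(2^j-t)g(x)$.

\begin{claim}\label{MERGE}
Merging two nonadjacent nodes does not increase $g$.
\end{claim}

\begin{proof}
Let $x$ arise from $y$ by merging $u$ and $u'$, and let $y'$ be $y$ with $u$ and
$u'$ interchanged. Label all nodes of $x$ except the merged one. Gluing this
graph to itself gives $y+y'$. So $2g(x)=g(y+y')\le 2g(y)$.
\end{proof}

A {\it minorant} on $V$ is a vector $\gamma\in\TT^{I(V)}$ such that
$\langle\gamma,x\rangle\le g(x)$ for all $x\in\N^{I(V)}$. Its restriction to a
subset of $V$ is again a minorant. We say that $\gamma$ is {\it tight} at $x$ if
$\langle\gamma,x\rangle=g(x)>-\infty$. It is {\it exposed} if, for some $x$, it
is the only minorant that is tight at $x$.

\begin{claim}\label{TIGHT}
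If $g(x)$ is finite, then some minorant is tight at $x$.
\end{claim}

\begin{proof}
Let $E$ be the support of $x$. If $E=\emptyset$, take all entries $-\infty$.
Otherwise, for $y$ supported in $E$ and $t$ large we have
$tg(x)\le g(y)+g(tx-y)$, so $g(y)$ is finite. By homogeneity, $g$ extends to the
rational points of the open orthant $\R_{>0}^E$. There it is convex, hence
locally Lipschitz. So it extends to a continuous, convex, positively homogeneous
function $g_E$ on $\R_{>0}^E$.

Let $\gamma$ be a subgradient of $g_E$ at a point $\xi$, and extend it by
$-\infty$ outside $E$. By homogeneity, $\langle\gamma,\cdot\rangle\le g_E$ on
the orthant, with equality at $\xi$. If the support of $y$ is contained in $E$,
then
\[
\langle\gamma,ty+x\rangle\le g(ty+x)\le tg(y)+g(x)
\]
for all $t$, and so $\langle\gamma,y\rangle\le g(y)$. For every other $y$ we
have $\langle\gamma,y\rangle=-\infty$. Thus $\gamma$ is a minorant. Now take
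$\xi=x$.
\end{proof}

Conversely, a minorant that is tight at $x$ restricts on the support $E$ of $x$
to a subgradient of $g_E$ at $x$.

Two $k$-labeled marked graphs with finite values {\it conflict}, if no minorant
tight at the first agrees on the labeled nodes and pairs with a minorant tight
at the second. The next claim is the fooling set bound of communication
complexity \cite{KN}.

\begin{claim}\label{FOOL}
A family of pairwise conflicting $k$-labeled marked graphs has at most $r(k)$
members.
\end{claim}

\begin{proof}
Let $F$ and $G$ conflict. If equality held in (\ref{SUB}), then a minorant tight
at $FG$ would restrict to minorants tight at $F$ and at $G$. So
$2g(FG)<g(FF)+g(GG)$. On the other hand, suppose that the same index $s$ in
(\ref{FACTOR}) attains both diagonal entries. Then
\[
2g(FG)\ge L_s(F)+R_s(G)+L_s(G)+R_s(F)=g(FF)+g(GG).
\]
So different members of the family need different indices.
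\end{proof}

\begin{claim}\label{POLY}
For every $V$ there is a finite set $\mathcal S$ of minorants such that
$g(x)=\max_{\gamma\in\mathcal S}\langle\gamma,x\rangle$ for all
$x\in\N^{I(V)}$.
\end{claim}

\begin{proof}
Fix a nonempty support $E$ on which $g$ is finite, and let $e\in E$. Suppose
that $g_E$ is differentiable at $\xi_1,\dots,\xi_m$, and that its partial
derivatives in direction $e$ at these points are distinct. Enclose these
derivatives in disjoint open intervals $J_1,\dots,J_m$.

The subdifferential is upper semicontinuous \cite[Corollary 24.5.1]{Ro}. So
there is a rational point near $\xi_i$ at which every subgradient has its
$e$-coordinate in $J_i$. Scale it to an integer vector $x_i$, and label the
nodes of $e$. The graphs $x_i$ conflict pairwise, so $m\le r(2)$.

Hence $g_E$ has finitely many gradients. Its points of differentiability are
dense \cite[Theorem 25.5]{Ro}, so $g_E$ is the maximum of the corresponding
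linear functions. Collect these minorants for all $E$, together with the
minorant whose entries are all $-\infty$.
\end{proof}

\begin{claim}\label{EXPOSE}
If $g(x)$ is finite, then some exposed minorant is tight at $x$.
\end{claim}

\begin{proof}
Among all minorants tight at $x$, choose $\gamma_0$ so that the set $E$ of its
finite coordinates is maximal. Then $E$ contains the support of $x$. If
$E=\emptyset$, then $x$ exposes $\gamma_0$, so assume that $E\ne\emptyset$.

Let $\mathcal S'$ consist of those members of $\mathcal S$ that are tight at $x$
and finite on $E$. By maximality, they equal $-\infty$ outside $E$. If $y$ has
support $E$, then $g(tx+y)\ge tg(x)+\langle\gamma_0,y\rangle$. So for large $t$,
only members of $\mathcal S'$ can attain the maximum in Claim \ref{POLY} at
$tx+y$. In particular, $\mathcal S'\neq\emptyset$.

Choose $y$ so that $\langle\cdot,y\rangle$ has a unique maximizer $\gamma$ in
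$\mathcal S'$, and put $z=tx+y$ with $t$ large. Then $\gamma$ is the only member
of $\mathcal S$ that is tight at $z$. So $g_E$ is linear near $z$, with gradient
$\gamma$.

Since $\gamma$ is tight at both $x$ and $z$, we have $g(x+z)=g(x)+g(z)$. Hence
any minorant $\gamma'$ tight at $x+z$ is tight at both $x$ and $z$. Tightness at
$z$ gives $\gamma'=\gamma$ on $E$. Tightness at $x$ and the maximality of $E$
give $\gamma'=-\infty$ outside $E$. So $x+z$ exposes $\gamma$.
\end{proof}

\subsection{A universal minorant}

\begin{claim}\label{EXTEND}
Let $\gamma$ be an exposed minorant on $V$.
\begin{itemize}
\item[\rm(a)] If $G$ is a marked graph disjoint from $V$ and $g(G)$ is finite,
then $\gamma$ extends to an exposed minorant on $V\cup V(G)$ that is tight at
$G$.
\item[\rm(b)] If $u\in V$ and $u'\notin V$, then $\gamma$ extends to an exposed
minorant on $V\cup\{u'\}$ with $\gamma_{u'}=\gamma_u$ and
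$\gamma_{u'v}=\gamma_{uv}$ for all $v\in V\setminus\{u\}$.
\end{itemize}
\end{claim}

\begin{proof}
Let $x$ expose $\gamma$. For (a), apply Claim \ref{EXPOSE} to $x\cup G$. By
additivity, the resulting minorant is tight at both parts, so it extends
$\gamma$.

For (b), let $x'$ be the copy of $x$ in which $u$ is replaced by $u'$. By Claim
\ref{MERGE}, $g(x+x')\ge g(2x)=g(x)+g(x')$. So an exposed minorant tight at
$x+x'$ is tight at $x$ and at $x'$. It therefore restricts to $\gamma$ on $V$,
and to the copy of $\gamma$ on the nodes of $x'$.
\end{proof}

Start with the empty set, and apply these two operations countably many times.
Arrange that every marked graph of finite value is added at some step, and that
every node is duplicated infinitely often. We obtain an infinite set $W$, with
values $\gamma_u$ and $\gamma_{uv}$ on its elements and pairs, having the
following properties:

\begin{itemize}
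\item[(W1)] On every finite subset of $W$, $\gamma$ is the restriction of an
exposed minorant.
\item[(W2)] Every marked graph of finite value has a copy in $W$ at which
$\gamma$ is tight.
\item[(W3)] For every finite $S\subset W$ and every $u\in S$, there is a
$u'\notin S$ with $\gamma_{u'}=\gamma_u$ and $\gamma_{u'v}=\gamma_{uv}$ for all
$v\in S\setminus\{u\}$.
\end{itemize}

The {\it type} of a sequence of $k$ distinct elements of $W$ is the restriction
of $\gamma$ to it, viewed as a vector indexed by $I(\{1,\dots,k\})$.

\begin{claim}\label{TYPES}
Sequences of length $k$ have at most $r(k)$ different types.
\end{claim}

\begin{proof}
Given a sequence, take a graph exposing the minorant in (W1), and label the
members of the sequence. Graphs obtained from sequences of different types
conflict, so Claim \ref{FOOL} applies.
\end{proof}

Taking $k=2$, we see that $\gamma$ has only finitely many values.

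\subsection{Constructing the weighted graph}

Call $u,v\in W$ {\it twins} if $\gamma_u=\gamma_v$ and
$\gamma_{uw}=\gamma_{vw}$ for all $w\notin\{u,v\}$. This is an equivalence
relation: if $u,v,w$ are distinct and $v$ is a twin of both others, then
$\gamma_{uv}=\gamma_{uw}=\gamma_{vw}$. The next argument is of a kind familiar
from the enumeration of hereditary graph classes \cite{SZ}.

\begin{claim}\label{FINITE}
There are finitely many twin classes.
\end{claim}

\begin{proof}
Otherwise there is an infinite set $U_0$ of pairwise non-twins on which
$\gamma_u$ is constant. Given an infinite set $U_{i-1}\subseteq U_0$, choose a
node $v_i$ that distinguishes two other members of $U_{i-1}$. Partition
$U_{i-1}\setminus\{v_i\}$ according to the value of $\gamma_{uv_i}$. There are
finitely many parts, and at least two. Choose an infinite part, and choose $u_i$
from a different part. Let $U_i$ be an infinite subset of the chosen part on
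which $\gamma_{uu_i}$ is constant.

Neither $u_i$ nor $v_i$ lies in $U_i$ or distinguishes two of its members. So
all the nodes $u_i,v_i$ are distinct. Moreover,
$\gamma_{u_iv_i}\ne\gamma_{u_jv_i}$ for $i<j$. Hence the $n!$ sequences
$(v_1,\dots,v_n,u_{\pi(1)},\dots,u_{\pi(n)})$, where $\pi$ is a permutation,
have different types. This contradicts Claim \ref{TYPES} and $r(2n)<n!$.
\end{proof}

\begin{claim}\label{INFINITE}
Every twin class is infinite.
\end{claim}

\begin{proof}
Let $S$ consist of all the finite classes and one member of each infinite class.
Suppose that $u$ lies in a finite class, and take $u'\notin S$ as in (W3). Every
$w\notin S\cup\{u'\}$ has a twin $w_0\in S\setminus\{u\}$, and so
\[
\gamma_{u'w}=\gamma_{u'w_0}=\gamma_{uw_0}=\gamma_{uw}.
\]
Thus $u'$ is a twin of $u$. This is impossible, since the class of $u$ is
contained in $S$.
\end{proof}

Let the states of $H$ be the twin classes. For classes $C$ and $D$, possibly
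equal, put $\alpha(C)=\gamma_u$ and $\beta(C,D)=\gamma_{uv}$, where $u\in C$ and
$v\in D$ are distinct. These values do not depend on the choice of $u$ and $v$.

By Claim \ref{INFINITE}, every map $V(G)\to V(H)$ lifts to an injective map into
$W$. So (W1) gives $g_H(G)\le g(G)$. The reverse inequality follows from (W2).

Finally, let $d=|V(H)|$, and fix one node from each class. The class of any
further node $u$ is determined by $\gamma_u$ and the values of $\gamma$ between
$u$ and the fixed nodes. So sequences of length $k$ that begin with the fixed
nodes have at least $d^{\,k-d}$ types. Claim \ref{TYPES} completes the proof.
\qed

\section{Proof of Theorem \ref{FIELD}}

\subsection{Covers}

Call a map $h:V(G')\to V(G)$ an {\it $m$-cover} $(m\ge1)$ if every node has
exactly $m$ preimages, no edge lies within a fiber, and the number of edges
between $h^{-1}(u)$ and $h^{-1}(v)$ is $m$ times the number of edges between $u$
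and $v$. We do not require $h$ to preserve degrees. The following duality
argument is close to the use of inverse fractional homomorphisms in \cite{CRZ}.

\begin{claim}\label{LOCAL}
Let $f$ be additive and real valued, and suppose that $f(G')\ge mf(G)$ for every
$m$-cover $G'\to G$. Then on every finite set of graphs, $f$ agrees with some
$f_H$.
\end{claim}

\begin{proof}
Let $G$ be the disjoint union of the given graphs; we may assume that
$G\ne K_0$. By additivity, it suffices to find $H$ with $f_H\le f$ and
$f_H(G)=f(G)$.

Let $E$ consist of the nodes and the adjacent pairs of $G$. For a homomorphism
$h:F\to G$, let $c(F,h)\in\N^E$ count the nodes and edges of $F$ mapped to each
element of $E$. Put $x=c(G,\mathrm{id})$, and for $y\in\R^E$ let
\[
P(y)=\inf\Bigl\{\sum_i\lambda_if(F_i):\ \lambda_i\ge0,\
\sum_i\lambda_ic(F_i,h_i)=y\Bigr\},
\]
where the sums are finite. This function is convex and positively homogeneous.
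Using single nodes, and pairs of nodes joined by many parallel edges, we see
that $P<+\infty$ on the open orthant, which contains $x$.

We claim that $P(x)=f(G)$. Clearly $P(x)\le f(G)$. For fixed $F_i$ and $h_i$,
the feasible coefficients for $y=x$ form a rational polyhedron, so it suffices
to consider rational $\lambda_i$. Clearing denominators and taking a disjoint
union gives an $m$-cover of $G$. Hence $\sum_i\lambda_if(F_i)\ge f(G)$.

So $P$ is finite at an interior point $x$ of its domain, and it has a
subgradient there. Use its coordinates as node and edge weights on
$V(H)=V(G)$, and let $\beta=-\infty$ on all other pairs. Then
$f_H(F)\le\max_hP(c(F,h))\le f(F)$ for every $F$, and the identity map shows
that $f_H(G)=f(G)$.
\end{proof}

\subsection{The parameters}

Call a connected graph {\it framed} if all its degrees lie in $\{1,\dots,5\}$,
and every node of degree $i$ has a neighbor of degree $j$ for each $j$ with
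$6-i\le j\le5$. There are exactly $i$ such values of $j$. So these neighbors are
unique, there are no others, and the graph is simple. Framed graphs are highly
irregular in the sense of \cite{Al}.

Let $X$ be the set of nodes of degree $5$ in a framed graph. The {\it hub} of a
node is the node itself if it lies in $X$, and its neighbor in $X$ otherwise.
Every hub belongs to five nodes, so the graph has $5|X|$ nodes.

A {\it route} is a sequence of degrees. It is followed by stepping, at each
turn, to the neighbor of the prescribed degree. Starting in $X$, the routes
\[
a=(4,2,5),\quad b=(4,3,5),\quad s_3=(3,3,5),\quad s_4=(4,4,5),\quad s_5=(5)
\]
define permutations of $X$, whose inverses are obtained by walking backwards.
Let $\Gamma$ be the group they generate. The hubs of two adjacent nodes are
either equal or related by a generator, so $\Gamma$ is transitive on $X$.

If $\Gamma$ is abelian, we call the graph a {\it torus}. In this case $\Gamma$
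acts regularly. For a prime $p$, a torus is {\it $p$-wide} if $a^ib^j=1$ implies
that $p$ divides both $i$ and $j$.

Fix a set $A$ of primes greater than $3$. A torus is {\it bad} if its number of
nodes is not divisible by $3$ and it is not $p$-wide for any $p\in A$. Let
$\nu(G)$ be the number of components of $G$ that are bad tori. Put
\[
f_0(G)=\sum_{v\in V(G)}\ \max_{s\in\{0,\dots,6\}}\,(2s\deg v-s^2),
\qquad f_A=f_0-\nu .
\]
The maximum is attained at $s=\min(\deg v,6)$. The parameter $f_0$ is the
tropical partition function with seven states given by $\alpha(s)=-s^2$ and
$\beta(s,t)=2s+2t$. Clearly $f_A$ is additive and integer valued.

\begin{claim}\label{COVER}
If $h:G'\to G$ is an $m$-cover, then $f_A(G')\ge mf_A(G)$.
\end{claim}

\begin{proof}
Give each node $u$ of $G'$ the state $s=\min(\deg h(u),6)$. The degrees in the
fiber over $v$ add up to $m\deg v$, so this assignment has weight $mf_0(G)$. If
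$\deg u\le5$, then giving $u$ its optimal state instead gains $(\deg u-s)^2$.
Hence $f_0(G')-mf_0(G)$ is at least the number of bad components of $G'$ on
which $h$ fails to preserve some degree.

Now let $B$ be a bad component on which $h$ preserves all degrees. The neighbors
of a node $u$ of $B$ have distinct degrees, so $h$ maps them bijectively onto
the neighbors of $h(u)$. Thus $C=h(B)$ is a framed component of $G$, and $h$
commutes with the five permutations.

Every relation among these permutations in $B$ therefore holds in $C$. It
follows that $C$ is a torus, that its number of nodes divides that of $B$, and
that it is not $p$-wide for any $p\in A$. So $C$ is bad. At most $m$ components
of $G'$ map onto $C$. Altogether,
$\nu(G')\le f_0(G')-mf_0(G)+m\nu(G)$.
\end{proof}

Together with Claim \ref{LOCAL}, this proves that $f_A$ has property (i).

\subsection{Bounding the rank}

We give locally checkable certificates, in the spirit of \cite{GS}, for the
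assertion that a component is not bad. They use infinitely many colors. The
point is that the costly colors occupy a small fraction of the nodes, and can be
moved away from most of any prescribed set.

A {\it color} consists of a number $d\in\{0,\dots,6\}$ and a set of
{\it tokens}. A coloring of a graph is {\it valid} if $d=\min(\deg v,6)$ at every
node $v$, and the tokens obey the following rules.

\begin{itemize}
\item[(T1)] The token $*$ may only be carried by a node with $d\in\{0,6\}$.

\item[(T2)] For $1\le j\le5$, the token $*_j$ may only be carried by a node with
$6-j\le d\le5$, and no neighbor of this node may have $d=j$.

\item[(T3)] For each of the ten pairs of generators, let $w=(w_1,\dots,w_\ell)$
be the route describing their commutator. There are tokens $(w,i)$ for
$0\le i\le\ell$. If a node carries $(w,i)$ with $i<\ell$, then each neighbor
with $d=w_{i+1}$ carries $(w,i+1)$. No node carries both $(w,0)$ and $(w,\ell)$.

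\item[(T4)] There are tokens $(p,w,i)$ for $p\in A$, $w\in\{a,b\}$ and
$i\in\Z_{3p}$. If a node carries $(p,w,i)$, then each neighbor with $d=w_{i+1}$
carries $(p,w,i+1)$; here the entries of $w$ are repeated with period $3$. A
node carries such tokens for at most one $p$, and at most one for each $w$. If
it carries both $(p,a,3i)$ and $(p,b,3j)$, then $p$ divides $i$ and $j$.
\end{itemize}

Each token rule restricts either the color of one node or the pair of colors on
one edge. A node is a {\it root} if it carries $*$ or some $*_j$, or if it has
$d=5$ and carries either some $(w,0)$ from (T3) or both $(p,a,0)$ and $(p,b,0)$.

\begin{claim}\label{SOUND}
A valid coloring of a bad torus has no root.
\end{claim}

\begin{proof}
The tokens $*$ and $*_j$ cannot occur in a framed graph. A commutator route in a
torus returns to its starting point, so a root carrying $(w,0)$ would also carry
$(w,\ell)$.

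If a root $x$ carries $(p,a,0)$ and $(p,b,0)$, then $a^ix$ carries $(p,a,3i)$
and $b^jx$ carries $(p,b,3j)$ for all $i,j\ge0$. Suppose that $a^ib^j=1$, where
$i,j\in\Z$. For a large multiple $N$ of $p|\Gamma|$ we have
$a^{N+i}x=b^{N-j}x$. So $p$ divides $i$ and $j$. Thus the torus is $p$-wide, a
contradiction.
\end{proof}

Define the {\it cost} of a color to be $4\ln p$ if it contains a token from (T4)
for the prime $p$, and $0$ otherwise.

\begin{claim}\label{COMPLETE}
Let $C$ be a connected graph that is not a bad torus, and suppose that $3$ does
not divide $|V(C)|$. For every $K\subseteq V(C)$, there is a valid coloring of
$C$ that has a root and has total cost at most $3|K|$ on $K$.
\end{claim}

\begin{proof}
If $C$ is not framed, then a single token from (T1) or (T2) can be placed. If
$C$ is framed but not a torus, then some commutator route $w$ moves some
$x\in X$. Place the tokens $(w,i)$ along this route, starting from $x$. In both
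cases the cost is $0$.

Otherwise $C$ is a $p$-wide torus for some $p\in A$. Choose $x\in X$. For
$w\in\{a,b\}$, follow the route $w$ repeatedly from $x$, and place $(p,w,i)$ on
the node reached after $i$ steps. If $w^ix=w^jx$, then $p$ divides $i-j$, so no
node receives two different tokens for the same $w$. If $a^ix=b^jx$, then $p$
divides $i$ and $j$. So the coloring is valid, and $x$ is a root.

A node receives a token only if its hub lies in
$\langle a\rangle x\cup\langle b\rangle x$. Since $C$ is $p$-wide, both cyclic
subgroups have index at least $p$ in $\Gamma$. So for uniformly random $x$, each
node receives a token with probability at most $2/p$. The expected cost on $K$
is at most $8|K|(\ln p)/p\le3|K|$, and some choice of $x$ achieves this bound.
\end{proof}

It remains to check, across a separation, that a component contains a root. For
this we use the condition modulo $3$.

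\begin{claim}\label{RANK}
There is an absolute constant $q_0$ such that $r_{-\nu}(k)\le q_0^k$ for all
$k$.
\end{claim}

\begin{proof}
A {\it record} consists of a color, two numbers $d^1,d^2\in\{0,\dots,6\}$ with
$\min(d^1+d^2,6)=d$, and two residues $\rho^1,\rho^2\in\Z_3$ with
$\rho^1+\rho^2=1$. Its cost is that of its color. There are boundedly many
records of cost $0$, and $O(p^2)$ records of cost $4\ln p$. So the sum of
$e^{-\mathrm{cost}}$ over all records is at most an absolute constant $Z$.

Let $\Sigma$ be the set of sequences of $k$ records of total cost at most $3k$.
Then $|\Sigma|e^{-3k}\le Z^k$, so $|\Sigma|\le q_0^k$ for $q_0=e^3Z$.

Let $\sigma\in\Sigma$ and $\epsilon\in\{1,2\}$, and let $G$ be $k$-labeled. Say
that a coloring of $G$ {\it fits} $(\sigma,\epsilon)$ if
\begin{itemize}
\item it obeys the token rules;
\item every unlabeled node $v$ has $d=\min(\deg v,6)$;
\item the node labeled $i$ has the color of the $i$-th record, and its degree in
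$G$, truncated at $6$, equals $d^\epsilon_i$.
\end{itemize}
The {\it charge} of a component of $G$ is the number of its unlabeled nodes plus
the sum of $\rho^\epsilon_i$ over its labels $i$, taken in $\Z_3$. A component is
{\it faulty} if it has nonzero charge and no root. Let $N^\epsilon_\sigma(G)$ be
the least number of faulty components in a fitting coloring, or $+\infty$ if no
coloring fits. We show that
\begin{equation}\label{SPLIT}
\nu(G_1G_2)=\min_{\sigma\in\Sigma}\,
\bigl(N^1_\sigma(G_1)+N^2_\sigma(G_2)\bigr).
\end{equation}
After a change of sign, this is the required factorization.

Every component $C$ of $G_1G_2$ is made up of components of $G_1$ and of $G_2$,
which we call its {\it pieces}. Since $\rho^1_i+\rho^2_i=1$, the charges of the
pieces add up to $|V(C)|$ modulo $3$.

Two fitting colorings combine to a valid coloring of $G_1G_2$. If $C$ is bad,
then it has no root by Claim \ref{SOUND}, and its total charge is nonzero. So
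one of its pieces is faulty. This proves $\le$ in (\ref{SPLIT}).

For the converse, color each component $C$ separately. If $C$ is bad or $3$
divides $|V(C)|$, use no tokens. Otherwise apply Claim \ref{COMPLETE}, with $K$
the set of labeled nodes in $C$. Let $d^1_i$ and $d^2_i$ be the actual truncated
degrees.

To choose the residues, regard the pieces of $C$ as the nodes of a connected
multigraph whose edges are the labels in $C$. Select one piece, containing a
root if $C$ has one, and take a spanning tree. Choose the residues outside the
tree arbitrarily. Working from the leaves towards the selected piece, choose the
others so that every piece except the selected one has charge $0$. The selected
piece then has charge $|V(C)|$, so it is faulty exactly when $C$ is bad.

The resulting sequence of records lies in $\Sigma$, and there are exactly
$\nu(G_1G_2)$ faulty pieces.
\end{proof}

The rank of an entrywise sum is at most the product of the ranks. So
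$r_{f_A}(k)\le(7q_0)^k$, which is property (ii).

\subsection{Excluding finite models}

The remaining step encodes an arbitrary set in a family of grid-like graphs.
Compare Courcelle's observation that every set of square grids is recognizable
\cite{Co}. Some care is needed because the weights of a model are arbitrary real
numbers.

\begin{claim}\label{COMPUTE}
If $f_H$ takes integer values on a class $\mathcal K$ of graphs, then there is
an algorithm that computes $f_H(G)$ for every $G\in\mathcal K$.
\end{claim}

\begin{proof}
For a map $\phi:V(G)\to V(H)$ of finite weight, let $c(G,\phi)$ count how often
each finite node weight and edge weight of $H$ is used. The weight of $\phi$ is
a linear function of this integer vector. Let $L$ be the $\Q$-span of the
vectors $c(G,\phi)$ with $G\in\mathcal K$ and $\phi$ optimal. The weight is an
integer on these vectors, so it restricts to a rational linear function $\ell$
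on $L$.

Both $L$ and $\ell$ are described by finitely many rational numbers, which we
build into the algorithm. For $G\in\mathcal K$, the value $f_H(G)$ is the
maximum of $\ell(c(G,\phi))$ over the maps $\phi$ with $c(G,\phi)\in L$.
\end{proof}

For a prime $p>3$, let $e_1,e_2,z$ be the standard generators of
$Y=\Z_p\times\Z_p\times\Z_2$. Let $T_p$ be the graph on $\{1,\dots,5\}\times Y$
in which, for each $y\in Y$,
\begin{itemize}
\item $(5,y)$ is joined to $(i,y)$ for $1\le i\le4$;
\item $(4,y)$ is joined to $(2,y+e_1)$ and to $(3,y+e_2)$;
\item $(i,y)$ is joined to $(i,y+z)$ for $3\le i\le5$, by a single edge.
\end{itemize}
The node $(i,y)$ has degree $i$, and $T_p$ is framed. The permutations $a$ and
$b$ are the translations by $e_1$ and $e_2$, and $s_3,s_4,s_5$ are the
translation by $z$. So $T_p$ is a torus with $10p^2$ nodes, and it is $p'$-wide
exactly for $p'=p$. Therefore
\[
f_0(T_p)-f_A(T_p)=\begin{cases}0&\text{if } p\in A,\\ 1&\text{if } p\notin A.
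\end{cases}
\]
Different sets $A$ thus give different parameters. If $A$ is undecidable, then
by Claim \ref{COMPUTE} no $f_H$ agrees with $f_A$ on all the graphs $T_p$. There
are continuum many such sets $A$, and Theorem \ref{FIELD} follows. \qed

\section{Extensions: Other ranks and graph properties}

A matrix over $\TT$ has several inequivalent ranks \cite{DSS}. The
{\it tropical rank} is the largest order of a square submatrix with a unique
optimal permutation of finite weight. It is at most the factor rank. A
conflicting family as in Claim \ref{FOOL} gives a principal submatrix whose only
optimal permutation is the identity. All our lower bounds on rank come from such
families. So Theorems \ref{MAIN} and \ref{MARKED} hold for the tropical rank as
well, and for every rank between the two. Theorem \ref{FIELD} was proved for the
larger one.

A graph property can be regarded as a parameter with values $0$ and $-\infty$.
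The logarithm of $r_f(k)$ is then, up to rounding, the nondeterministic
communication complexity of the property across separations of order $k$.
Consider a property that holds for $K_1$ and is closed under disjoint unions and
homomorphic preimages. It is additive, homogeneous and reflection positive. By
Theorem \ref{MAIN}, either it is the property of having a homomorphism into a
fixed finite graph (possibly with loops), or its complexity is
$\Omega(k\log k)$.

Closure under covering maps is not enough for such a conclusion. The property
$\nu=0$ passes to covering graphs, by the proof of Claim \ref{COVER}. Its
complexity is $O(k)$ by (\ref{SPLIT}). Yet it is undecidable whenever $A$ is.

The proof of Theorem \ref{MAIN} uses parallel edges in an essential way, as does
the real theorem of \cite{FLS}. We have not proved a corresponding
characterization for parameters defined on simple graphs only.

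\begin{thebibliography}{99}

\bibitem{Al} Y.~Alavi, G.~Chartrand, F.~R.~K.~Chung, P.~Erd\H os, R.~L.~Graham
and O.~R.~Oellermann, Highly irregular graphs, {\it J. Graph Theory} {\bf 11}
(1987), 235--249.

\bibitem{CRZ} C.~Carbonnel, M.~Romero and S.~\v Zivn\'y, The complexity of
general-valued constraint satisfaction problems seen from the other side,
{\it SIAM J. Comput.} {\bf 51} (2022), 19--69.

\bibitem{Co} B.~Courcelle, The monadic second-order logic of graphs I:
Recognizable sets of finite graphs, {\it Inform. and Comput.} {\bf 85} (1990),
12--75.

\bibitem{DSS} M.~Develin, F.~Santos and B.~Sturmfels, On the rank of a tropical
matrix, in: {\it Combinatorial and Computational Geometry}, MSRI Publ. {\bf 52}
(2005), 213--242.

\bibitem{FLS} M.~Freedman, L.~Lov\'asz and A.~Schrijver, Reflection positivity,
rank connectivity, and homomorphism of graphs, {\it J. Amer. Math. Soc.}
{\bf 20} (2007), 37--51.

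\bibitem{GS} M.~G\"o\"os and J.~Suomela, Locally checkable proofs in distributed
computing, {\it Theory of Computing} {\bf 12} (2016), Article 19.

\bibitem{KN} E.~Kushilevitz and N.~Nisan, {\it Communication Complexity},
Cambridge University Press, 1997.

\bibitem{LM} N.~Labai and J.~A.~Makowsky, Finiteness conditions for graph
algebras over tropical semirings, arXiv:1405.2547 (2014).

\bibitem{Ro} R.~T.~Rockafellar, {\it Convex Analysis}, Princeton University
Press, 1970.

\bibitem{SZ} E.~R.~Scheinerman and J.~Zito, On the size of hereditary classes of
graphs, {\it J. Combin. Theory Ser. B} {\bf 61} (1994), 16--39.

\bibitem{Sch} A.~Schrijver, Characterizing partition functions of the spin model
by rank growth, {\it Indag. Math.} {\bf 24} (2013), 1018--1023.

\bibitem{Sz} B.~Szegedy, Edge coloring models and reflection positivity,
{\it J. Amer. Math. Soc.} {\bf 20} (2007), 969--988.

\bibitem{Wh} W.~Whistler, Mixed partition functions are exactly the graph
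parameters of exponentially bounded edge-connection rank, arXiv:2607.27198
(2026).

\bibitem{Yu} J.~Yu, Tropicalizing the positive semidefinite cone,
{\it Proc. Amer. Math. Soc.} {\bf 143} (2015), 1891--1895.

\end{thebibliography}

\end{document}
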